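\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.6em,itemsep=0.3em,topsep=0.4em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\E}{\mathbb E}
\newcommand{\Eb}{\overline E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
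\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\title{Necessary and Sufficient Conditions for Scaling Limits\\
of Space-Time Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a sequence of rescaled linear space-time Hawkes processes
has a nonzero limit, in the sense of weak convergence on bounded time
strips, and we find all such limits. The kernels, the baselines, and the
vanishing mass given to each event are arbitrary. No moment, tail,
factorization, or stability condition is imposed. A deterministic limit
occurs exactly when the means converge and a rescaled resolvent of the
kernel vanishes. A random limit occurs exactly when the rescaled baselines
and resolvents have nonzero limits and an explicit series test excludes
explosion. For processes started from a Poisson past of possibly infinite
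mass, we obtain a phase diagram covering all densities. It extends the limit
theorems of Gao, Wang, and Zhu to nonfactorized heavy-tailed kernels,
infinite spatial variance, and slightly supercritical branching. Their zero
limit in the sparse regime becomes a $1/2$-stable random measure after
renormalization, and the exponent $1/(d+2)$ in their sparse estimate is
improved to the optimal value $1/2$.
\end{abstract}

\section{Introduction}

In a linear Hawkes process, every event triggers a Poisson number of later
events \cite{Haw71,HO74}. With a location attached to each event, this is a
standard model for earthquakes, crime, and epidemics; see \cite{Rei18}.

When the mean number of triggered events is near one, clusters are large,
and the rescaled event measure may approach either a deterministic profile or
a random measure. Many sufficient conditions for such limits are known. This
paper gives conditions that are also necessary, and uses the same analysis to
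describe processes started from a Poisson past at every density.

\subsection{The cluster model and earlier limit theorems}

A linear space--time Hawkes process $N$ with baseline $\beta$ and kernel $h$
has intensity
\[
 \beta(t,x)+\int_{[0,t)\times\Rd}h(t-s,x-y)N(\dd s,\dd y).
\]
Equivalently, immigrants arrive with intensity $\beta$, and each event has
children whose delays and displacements form a Poisson process of intensity
$h$. The total mass of $h$ is the branching ratio.

For temporal processes, Jaisson and Rosenbaum \cite{JR15,JR16} obtained
Cox--Ingersoll--Ross limits and their rough analogues, and Horst and Xu
\cite{HX24} treated critical kernels. Pace and \v Zitkovi\'c \cite{PZ24} and
Xu \cite{Xu24} proved convergence for general arrays of kernels, assuming
convergence of the rescaled kernel data and baselines, and described the
limits that arise under those assumptions. Convergence of resolvents is
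expressed through Laplace transforms in \cite{Xu24,SX25}. \v Zitkovi\'c
\cite{Zit26} represented the limits of \cite{PZ24} as superprocess
occupation measures and allowed resolvents with an atom at the origin.
Inverse Gaussian limits are studied in \cite{WXZ26}, and stable limits caused
by heavy-tailed marks in \cite{Tal26}.

In space, limits of age-dependent branching particle systems were studied by
Kaj and Sagitov \cite{KS98}. The closest work to ours is that of Gao, Wang,
and Zhu \cite{GWZ26}. They start a space--time Hawkes process from a Poisson
past whose density is governed by an exponent $\alpha>0$. The branching ratio
is at most one, and displacements are centered with finite variance. The
delay either has finite mean, or has a power tail and is independent of the
displacement. Their Theorems~4.1 and~4.7 give a deterministic limit for
$\alpha>1$, a superprocess occupation measure for $\alpha=1$, and the limit
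zero for $\alpha<1$. Fluctuations and deviations for $\alpha>1$ are obtained
in \cite{GWZ26b}.

For Galton--Watson processes, the possible limits and the exact conditions
for convergence are due to Lamperti \cite{Lam67} and Grimvall \cite{Gri74}.
We know of no earlier result, even without a space variable, that deduces
conditions on arbitrary Hawkes kernels and baselines from convergence in law
alone.

\subsection{Scaling mechanism and contributions}

\paragraph*{Three balances}
Give each event of the $n$th process mass $\sigma_n^2$, where
$\sigma_n\to0$. The Laplace transform of one cluster has the form
$1-\sigma_nu$, where, to leading order,
\[
 \sigma_n^{-1}(u-h_nu)+\tfrac12u^2=g .
\]
If the linear term dominates, the limit is deterministic. If the two terms
are comparable, we obtain a nonlinear renewal equation. If the linear term is
negligible, then $u=\sqrt{2g}$: clusters shrink to points, and their sizes
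produce a $1/2$-stable measure. The resolvent $V_n$ of the linear term,
defined in \eqref{eq:resolvents}, distinguishes these cases.

\paragraph*{Contributions}
The results are the following; Table~\ref{tab:regimes} lists the limits for a
Poisson past.
\begin{enumerate}
\item Theorem~\ref{thm:main} gives necessary and sufficient conditions for an
arbitrary sequence of rescaled Hawkes processes to have a nonzero limit. It
also gives a one-to-one parametrization of the random limits.
\item Theorem~\ref{thm:past} treats a Poisson past under a single condition
on the transform of the kernel. Proposition~\ref{prop:past-converse} shows
that, for branching ratios at most one and suitable finite profiles, this
condition and the threshold density are necessary for any limit whose
cumulative mass has dependent increments.
\item Corollary~\ref{cor:fixed} specializes to the scaling of \cite{GWZ26}.
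It removes factorization and permits all real $\alpha$ and both signs of the
near-critical perturbation. For $-1<\alpha<1$ it gives a stable limit. The
sparse estimate $O(r_\epsilon^{1/(d+2)})$ of \cite{GWZ26} becomes
$O(r_\epsilon^{1/2})$, with an explicit leading coefficient.
\end{enumerate}

\begin{table}[ht]
\centering\small
\caption{Limits for a Poisson past of density $q_n$. Here $\delta_n^{-1}$ is
the number of generations on the observation scale, $r_n=q_n\delta_n^2$, and
$M_n=q_n\delta_n$.}
\label{tab:regimes}
\begin{tabular}{llll}
\toprule
Regime & Exponent of \cite{GWZ26} & Mass per event & Limit\\
\midrule
$r_n\to\infty$ & $\alpha>1$ & $q_n^{-1}$ & deterministic\\
$r_n\to r\in(0,\infty)$ & $\alpha=1$ & $\delta_n^2$ & nonlinear renewal law\\
$r_n\to0$, $M_n\to\infty$ & $-1<\alpha<1$ & $M_n^{-2}$ & $1/2$-stable\\
$M_n\to M<\infty$ & $\alpha\leq-1$ & $1$ & compound Poisson, or zero\\
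\bottomrule
\end{tabular}
\end{table}

\paragraph*{Methods}
The cluster equation, and the shift of its resolvent that makes it monotone,
are used as in \cite[Lemma~3.17]{GWZ26}. We replace the contraction argument
there by half-relaxed limits, as in \cite{BS91}. Our series test is a
continuum version of the min-summability criterion of \cite{ADGO13};
explosion of Crump--Mode--Jagers processes with critical immediate offspring,
the discrete counterpart of our borderline case, is analyzed in
\cite{AKMS25}. Necessity rests on two further steps. A comparison between
different Laplace sources turns tightness of the processes into compactness
of their parameters, and Titchmarsh's theorem recovers the parameters from
the limiting law.

\section{Model, Topology, and Scaling}

\subsection{Measures on space--time}

Fix $d\geq0$, where $d=0$ is the temporal model. Let
\[
 E:=(0,\infty)\times\Rd,\quad \Eb:=[0,\infty)\times\Rd,\quad
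 E_T:=[0,T]\times\Rd,\quad E_{T,\ell}:=[0,T]\times\{|x|>\ell\}.
\]
We call $E_T$ a strip. Let $\cB$ be the set of bounded nonnegative Borel
functions on $\Eb$ that vanish outside some strip, and $\cC$ the set of its
continuous members. The supremum norm is $\norm\cdot$. Let $\cM$ be the space
of nonnegative measures on $\Eb$ that are finite on strips, with the topology
generated by $K\mapsto\ip Kg=\int g\,\dd K$, $g\in\cC$. This is vague
convergence with no escape of mass to spatial infinity. Limits of measures
are taken in $\cM$ unless they are called vague.

Write $I_y$ for the unit mass at $y$, and $I$ for the unit mass at the
origin. Put
\[
 Kf(y):=\int f(y+z)K(\dd z),\quad
 K^\xi(\dd t):=\int_{\Rd}e^{\ii\xi\cdot x}K(\dd t,\dd x),\quad
 \widehat K(p,\xi):=\int e^{-pt}K^\xi(\dd t).
\]
Thus $\ip Q{Kf}=\ip{Q*K}f$, and $K^0$ is the time marginal. If $f$ vanishes
outside $E_T$, so does $Kf$, and $\norm{Kf}\leq K(E_T)\norm f$. Since
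$K^{*k}(E_T)\leq e^{pT}(\int_{E_T}e^{-pt}\dd K)^k$ for every $p\geq0$,
\begin{equation}\label{eq:series}
 K\in\cM,\ K(E_0)<1\quad\Longrightarrow\quad\sum_{k\geq0}K^{*k}\in\cM .
\end{equation}
The Laplace exponent of a random measure $\nu$ is
$\cL(\nu;g):=-\log\E[e^{-\ip\nu g}]$.

We use the following standard facts. For (T1) and (T5), see
\cite[Chapter~4]{Kal17}; the topology of $\cM$ is the one considered there
for the metric $|t-t'|+(|x-x'|\wedge1)$.
\begin{enumerate}[label=(T\arabic*)]
\item The space $\cM$ is Polish. A sequence $(K_n)$ is relatively compact if
and only if $\sup_nK_n(E_T)<\infty$ and
$\lim_{\ell\to\infty}\limsup_nK_n(E_{T,\ell})=0$ for every $T$.

\item If $(K_n*Q_n)$ is relatively compact and $\liminf_nQ_n(\Delta)>0$ for a
compact set $\Delta$, then $(K_n)$ is relatively compact. This follows from
(T1) and $K_n(B)Q_n(\Delta)\leq(K_n*Q_n)(B+\Delta)$.

\item Let $f_n\in\cB$ be uniformly bounded and vanish outside a common strip.
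Let $f^*(y)$ and $f_*(y)$ be the upper and lower limits of $f_n(y')$ as
$n\to\infty$ and $y'\to y$. If $f^*=f_*$, this function is continuous and is
the locally uniform limit of $f_n$. If $K_n\to K$, then
\[
 Kf_*\leq(K_nf_n)_*\leq(K_nf_n)^*\leq Kf^* .
\]
To see this, multiply $K_n$ by a continuous time cutoff, normalize, and apply
Skorokhod's representation and Fatou's lemma. In particular, convolution is
continuous on $\cM$.

\item Suppose that $\widehat K_n(p,\xi)$ has a finite limit, continuous in
$\xi$, for all $p>p_0$. Then $K_n$ converges to a measure with that
transform, by L\'evy's continuity theorem and (T1). Conversely, if $K_n\to K$
and $\sup_n\widehat K_n(p,0)<\infty$ for all $p>p_0$, then
$\widehat K_n\to\widehat K$ for $p>p_0$.

\item Random elements $\nu_n$ of $\cM$ converge in law to $\nu$ if and only
if $\cL(\nu_n;g)\to\cL(\nu;g)$ for all $g\in\cC$. They are tight if and only
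if, for every $T$,
\[
 \lim_{\theta\downarrow0}\limsup_n\cL(\nu_n;\theta\one_{E_T})=0,\qquad
 \lim_{\ell\to\infty}\limsup_n\cL(\nu_n;\one_{E_{T,\ell}})=0,
\]
and then $\sup_n\cL(\nu_n;\one_{E_T})<\infty$. Random Radon measures converge
vaguely in law if their exponents converge on $C_c^+$ to a functional $L$
with $L(\theta g)\to0$ as $\theta\downarrow0$; the limit has exponent $L$.

\item For a complex Radon measure $\omega$ on $[0,\infty)$, let
$\ord\omega:=\inf\supp\omega$, with $\ord0=\infty$. Titchmarsh's theorem
states that $\ord(\omega*\omega')=\ord\omega+\ord\omega'$. It follows by
truncation from \cite[Theorem~4.3.3]{Hor90}.
\end{enumerate}

\subsection{The offspring kernel and the cluster equation}

For each $n$, let $h_n,\beta_n\in\cM$ with $h_n(E_0)=0$, so that children are
born after their parents. The branching ratio $a_n:=h_n(\Eb)$ may take any
value in $[0,\infty]$. Immigrants form a Poisson process of intensity
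$\beta_n$. An event at $y$ has children at the points $y+z$, where $z$ runs
through an independent Poisson process of intensity $h_n$. Let $N_n$ count
all events. By \eqref{eq:series}, it is a random element of $\cM$.

Any rescaling of time and space is absorbed in $h_n$ and $\beta_n$. For
$\sigma_n>0$ and $b\geq0$, set
\begin{equation}\label{eq:resolvents}
 \cN_n:=\sigma_n^2N_n,\qquad \mu_n:=\sigma_n\beta_n,\qquad
 U_{n,b}:=\sigma_n\sum_{k\geq0}\frac{h_n^{*k}}{(1+b\sigma_n)^{k+1}},\qquad
 V_n:=U_{n,1}.
\end{equation}
With $A_n:=(I-h_n)/\sigma_n$, the measure $U_{n,b}$ is the convolution
inverse of $A_n+bI$. Hence
\begin{equation}\label{eq:resolvent-n}
 V_n=U_{n,b}+(b-1)V_n*U_{n,b},\qquad m_n:=\E[\cN_n]=\mu_n*U_{n,0}.
\end{equation}

Let $C_y$ count an event at $y$ and all its descendants. For $g\in\cB$,
define the cluster cost
\[
 u_{n,g}(y):=\sigma_n^{-1}\bigl(1-\E[e^{-\sigma_n^2\ip{C_y}g}]\bigr)
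 \in[0,\sigma_n^{-1}).
\]
It is nondecreasing in $g$, and vanishes outside $E_T$ if $g$ does. The
Poisson exponential formula gives
$1-\sigma_nu_{n,g}=\exp(-\sigma_n^2g-\sigma_nh_nu_{n,g})$, that is,
\begin{equation}\label{eq:cluster}
 A_nu_{n,g}+\Phi_n(u_{n,g})=g,\qquad
 \Phi_n(v):=\sum_{k\geq2}\frac{\sigma_n^{k-2}v^k}{k}.
\end{equation}
Note that $\Phi_n(v)\geq v^2/2$, and that $\Phi_n(v)\leq v^2$ if
$\sigma_nv\leq1/2$. Inverting $A_n+bI$, and applying the exponential formula
to the immigrants, we get
\begin{equation}\label{eq:mild}
 u_{n,g}=U_{n,b}\bigl(g+bu_{n,g}-\Phi_n(u_{n,g})\bigr),\qquad
 L_n(g):=\cL(\cN_n;g)=\ip{\mu_n}{u_{n,g}}.
\end{equation}
The choice $b=0$ gives
\begin{equation}\label{eq:linear}
 u_{n,g}\leq U_{n,0}g,\qquad
 \ip{m_n}g-L_n(g)=\ip{m_n}{\Phi_n(u_{n,g})}.
\end{equation}
The choice $b=1$ and the inequality $v-v^2/2\leq1/2$ give
\begin{equation}\label{eq:apriori}
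 \norm{u_{n,g}}\leq(\norm g+\tfrac12)V_n(E_T)
 \qquad\text{if $g$ vanishes outside $E_T$}.
\end{equation}

The next lemma contains two comparisons. The first drives the proof of
necessity, and the second controls profiles of infinite mass.

\begin{lemma}[Comparison of cluster costs]\label{lem:comparison}
Let $f,g,\phi\in\cB$.
\begin{enumerate}[label=(\roman*)]
\item If $g\leq1$ and $u_{n,f}\geq c$ on $\{g>0\}$, where $0<c\leq1$, then
$u_{n,g}\leq(3/c)u_{n,f}$ everywhere.
\item If $\phi\geq h_n\phi$, and $\phi\geq u_{n,g}$ on $\{g>0\}$, then
$u_{n,g}\leq\phi$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that
\begin{equation}\label{eq:super}
 A_n\phi+\Phi_n(\phi)\geq g\quad\text{on }\{\phi<u_{n,g}\}.
\end{equation}
On that set $A_n(u_{n,g}-\phi)\leq0$, by \eqref{eq:cluster}. Thus
$D:=(u_{n,g}-\phi)^+$ satisfies $D\leq h_nD$ everywhere. By
\eqref{eq:series}, $D\leq h_n^{*k}D\to0$, so $u_{n,g}\leq\phi$.

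In (ii), condition \eqref{eq:super} holds because $g=0$ on that set. In (i),
take $\phi=ku_{n,f}$ with $k=3/c$. On $\{\phi<u_{n,g}\}$ the series for
$\Phi_n(\phi)$ converges, and termwise comparison gives
\[
 A_n\phi+\Phi_n(\phi)=kf+\Phi_n(ku_{n,f})-k\Phi_n(u_{n,f})
 \geq\tfrac12(k^2-k)u_{n,f}^2\geq g.\qedhere
\]
\end{proof}

\section{General Case}\label{sec:general}

Throughout this section $\sigma_n\to0$, and $h_n,\beta_n$ are arbitrary.

\subsection{Limiting objects and convergence theorem}

Call a nonzero $V\in\cM$ a \emph{resolvent kernel} if, for every $b\geq1$,
there is $U_b\in\cM$ with
\begin{equation}\label{eq:resolvent}
 V=U_b+(b-1)V*U_b .
\end{equation}
Call $V$ \emph{nonexplosive} if
\begin{equation}\label{eq:test}
 \sum_{j\geq1}\tau_j=\infty,\qquad
 \tau_j:=\inf\bigl\{t\in[0,1]:V(E_t)\geq1+e^{-2^j}\bigr\},\quad
 \inf\emptyset:=1 .
\end{equation}
This holds if $V(E_0)<1$ or $V(\Eb)\leq1$, and it fails if $V(E_0)>1$. A pair
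$(\mu,V)$ is \emph{admissible} if $\mu\in\cM$ is nonzero and $V$ is a
nonexplosive resolvent kernel. Every nonzero limit of $V_n$ is a resolvent
kernel (Lemma~\ref{lem:kernels}), so only \eqref{eq:test} has to be checked
in applications.

The main theorem describes every nonzero limit and every sequence that
converges to it.

\begin{theorem}[Classification of scaling limits]\label{thm:main}
\leavevmode
\begin{enumerate}
\item $\cN_n$ converges in probability to a deterministic measure $m\neq0$ if
and only if $V_n\to0$ and $\E[\cN_n]\to m$.
\item $\cN_n$ converges in law to a nondeterministic random element $\nu$ of
$\cM$ if and only if $(\mu_n,V_n)$ converges to an admissible pair $(\mu,V)$.
In that case, for $g\in\cB$,
\begin{equation}\label{eq:limit}
 \E[e^{-\ip\nu g}]=e^{-\ip\mu{u_g}},\qquad
 u_g=V\bigl(g+u_g-\tfrac12u_g^2\bigr),
\end{equation}
and $u_g$ is the only solution of this equation in $\cB$.
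\item Every admissible pair occurs in part~2, and different pairs give
different laws.
\end{enumerate}
\end{theorem}

When the exponential growth rates are bounded, the condition on $V_n$ can be
read from the transform of the kernel. The choice $p_0=0$ below covers all
critical and subcritical kernels.

\begin{proposition}[Transform criterion]\label{prop:transform}
Suppose that $\widehat h_n(p_0,0)\leq1$ for some $p_0\geq0$ and all large
$n$. Then $V_n$ has a nonzero limit $V$ if and only if
$(1-\widehat h_n(p,\xi))/\sigma_n$ has a finite limit $\Psi(p,\xi)$,
continuous in $\xi$, for all $p>p_0$. In that case
$\widehat V=1/(1+\Psi)$, and $V$ is nonexplosive.
\end{proposition}

\begin{remark}[Examples]
For the kernels of \cite{GWZ26} and \cite{Zit26}, equation \eqref{eq:limit}
gives the superprocess occupation laws found there; see \eqref{eq:limit-b}.
For $V=I/(1+\kappa)$ it gives $u_g=\sqrt{\kappa^2+2g}-\kappa$. This is an
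inverse Gaussian measure if $\kappa>0$ and a $1/2$-stable measure if
$\kappa=0$.

To see the role of \eqref{eq:test}, let $d=0$ and
$h_n=I_{\sigma_n^2}+\sigma_n\pi$, where $\pi$ is a finite measure on
$(0,\infty)$. By (T4), $V_n\to\sum_{k\geq0}\pi^{*k}$. If $\pi=I_1$, then
$\tau_j=1$, and there is a random limit with $u_g(t)^2/2=g(t)+u_g(t+1)$. If
$\pi$ is uniform on $(0,1)$, then $\tau_j\leq e^{-2^j}$, and no choice of
baselines gives $\cN_n$ a nonzero limit.
\end{remark}

\begin{remark}[The vague analogue is false]\label{rem:vague}
Let $d=1$, $\mu_n=I_{(0,-1)}$, and
$h_n=(1-\sigma_n)I_{(\sigma_n,0)}+\sigma_nI_{(\sigma_n,1)}$. Then
$\Psi=p+1-e^{\ii\xi}$, and all events lie in $[0,\infty)\times\mathbb Z$. The
restriction of the limit $\nu$ to $\{x=0\}$ is random, by
\eqref{eq:expansion} below. Now dilate space by the factor $n$. The new Hawkes
processes converge vaguely in law to this restriction, although their
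rescaled baselines tend vaguely to zero.
\end{remark}

\subsection{Proof of the deterministic limit}

A vanishing resolvent makes the nonlinear term negligible.

\begin{lemma}[Linear regime]\label{lem:linear}
Assume $V_n\to0$. If $m_n\to m$, then $\cN_n\to m$ in probability.
Conversely, if $\cN_n\Rightarrow\nu$, then $\nu$ is deterministic and
$m_n\to\nu$.
\end{lemma}

\begin{proof}
By \eqref{eq:resolvent-n}, $U_{n,0}(E_T)\leq V_n(E_T)/(1-V_n(E_T))$ for large
$n$, and this tends to zero. If $g\in\cB$ vanishes outside $E_T$, then
\eqref{eq:linear} gives, for large $n$,
\[
 0\leq\ip{m_n}g-L_n(g)\leq\norm g^2U_{n,0}(E_T)^2m_n(E_T)=o(m_n(E_T)).
\]
With (T5), this proves the first assertion. If $\cN_n\Rightarrow\nu$, the
choice $g=\one_{E_T}$ shows that $m_n(E_T)$ is bounded. Hence
$\ip{m_n}g\to\cL(\nu;g)$ for $g\in\cC$. In particular
$\cL(\nu;2g)=2\cL(\nu;g)$, so $e^{-\ip\nu g}$ has variance zero. Therefore
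$\nu$ is deterministic and $m_n\to\nu$.
\end{proof}

\subsection{Proof of the stochastic limit}

\subsubsection{Resolvent kernels}

For a resolvent kernel, \eqref{eq:resolvent} implies
\begin{equation}\label{eq:inverse}
 (I+(b-1)V)*U_b=V,\qquad (I+(b-1)V)*(I-(b-1)U_b)=I .
\end{equation}
Thus $I+(b-1)V$ is invertible and $U_b$ is unique. If $V(E_0)<1$, we also
define $U_0:=\sum_{k\geq1}V^{*k}$, and \eqref{eq:inverse} then holds for
$b=0$. Whenever $U_b$ is defined, the equation in \eqref{eq:limit} is
therefore equivalent to
\begin{equation}\label{eq:limit-b}
 u=U_b(g+F_b(u)),\qquad F_b(v):=bv-v^2/2 .
\end{equation}

We next identify the possible limits of $V_n$ and their behavior near the
origin.

\begin{lemma}[Limits of resolvents]\label{lem:kernels}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $V_n\to V\neq0$, then $V$ is a resolvent kernel and $U_{n,b}\to U_b$
for $b\geq1$.
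\item Every resolvent kernel is such a limit, for suitable $h_n$ and
$\sigma_n=1/n$.
\item For a resolvent kernel, $bU_b\to I$ as $b\to\infty$. Moreover,
$\ord U_b^\xi=0$ for all $\xi$, whenever $U_b$ is defined.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $U_{n,b}\leq V_n$, the sequence $(U_{n,b})$ is relatively compact.
By \eqref{eq:resolvent-n}, each limit point satisfies \eqref{eq:resolvent},
which has at most one solution.

(ii) Let $P_n:=nU_{n+1}$. By \eqref{eq:inverse}, $I+nV=I+P_n*(I+nV)$.
Iteration gives $\sum_{k\geq0}P_n^{*k}\leq I+nV$, and equality holds because
both sides invert $I-P_n$. For $h_n:=(1+1/n)P_n*I_{(s,0)}$ with $s>0$, we
have
\[
 V_n=\frac1{n+1}\sum_{k\geq0}P_n^{*k}*I_{(ks,0)} .
\]
As $s\downarrow0$, this tends to $(I+nV)/(n+1)$ by dominated convergence. A
sufficiently small $s=s_n$ gives $V_n\to V$.

(iii) Since $(b-1)U_b*V\leq V$, fact (T2) shows that $(b-1)U_b$ is relatively
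compact along every sequence $b\to\infty$. In particular $U_b\to0$. Let $P$
be a limit point of $(b-1)U_b$. Then \eqref{eq:resolvent} gives $P*V=V$, so
$P\neq0$. Since $U_b=V*(I-(b-1)U_b)$, we get $P*U_b=U_b$, and hence $P*P=P$.
By (T6), each $P^\xi$ is either zero or the unit mass at $0$. The function
$\xi\mapsto P^\xi(\{0\})$ is continuous and $P^0\neq0$, so $P=I$.

Finally, $U_c=U_b*(I+(b-1)V)*(I-(c-1)U_c)$ for $c\geq1$. If $U_b^\xi$
vanished on some $[0,t)$ with $t>0$, then so would every $cU_c^\xi$. This
contradicts $cU_c\to I$.
\end{proof}

\subsubsection{The nonlinear renewal equation}

The series test gives a comparison principle for the limiting equation. No
contraction property is needed.

\begin{lemma}[Uniqueness]\label{lem:uniqueness}
Let $V$ be a nonexplosive resolvent kernel, $b\geq1$, and $g\in\cB$. If
$v,w\in\cB$ are bounded by $b$ and
\[
 v\leq U_b(g+F_b(v)),\qquad w\geq U_b(g+F_b(w)),
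\]
then $v\leq w$. In particular, the equation in \eqref{eq:limit} has at most
one solution in $\cB$.
\end{lemma}

\begin{proof}
Let $D:=(v-w)^+$, which vanishes outside some $E_T$. On $[0,b]$, the function
$F_b$ is nonnegative and increasing, and $F_b(v)-F_b(w)\leq F_b(D)$. Hence
$D\leq U_bF_b(D)$. Applying the positive operator $I+(b-1)V$ gives
$D\leq VF_1(D)$, and division by $b$ gives $D/b\leq VF_1(D/b)$.

Put $\varrho(t):=\sup_{s\geq t,\,x}D(s,x)/b\in[0,1]$. By \eqref{eq:test},
$V([0,\tau_j)\times\Rd)\leq1+e^{-2^j}$. Splitting the integral at time
$\tau_j$ yields
$\varrho(t)\leq(1+e^{-2^j})F_1(\varrho(t))+V(E_T)\varrho(t+\tau_j)$, so
\[
 \tfrac12\varrho(t)^2\leq e^{-2^j}\varrho(t)+V(E_T)\varrho(t+\tau_j).
\]
With $C:=4+4V(E_T)$, it follows that
\[
 \varrho(t)\geq Ce^{-2^j}\quad\Longrightarrow\quad
 \varrho(t+\tau_j)\geq\varrho(t)^2/C\geq Ce^{-2^{j+1}} .
\]
If $\varrho(0)>0$, the premise holds at $t=0$ for some $j=j_0$. By induction,
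$\varrho(\tau_{j_0}+\dots+\tau_j)>0$ for every $j\geq j_0$. This contradicts
\eqref{eq:test}, since $\varrho=0$ after time $T$. The last assertion follows
from \eqref{eq:limit-b} with $b$ large.
\end{proof}

Upper and lower limits of the cluster costs satisfy the two inequalities of
this lemma, whether or not $V$ is nonexplosive.

\begin{lemma}[Limits of cluster costs]\label{lem:costs}
Let $V_n\to V\neq0$ and $g\in\cC$. Let $b\geq1$ satisfy $\norm{u_{n,g}}\leq b$
for large $n$; such a $b$ exists by \eqref{eq:apriori}. The limits $u^*,u_*$
of $u_{n,g}$ defined in {\rm(T3)} satisfy
\begin{equation}\label{eq:relaxed}
 u^*\leq U_b(g+F_b(u^*)),\qquad u_*\geq U_b(g+F_b(u_*)).
\end{equation}
If $V$ is nonexplosive, then $u_{n,g}$ converges locally uniformly to the
solution $u_g\in\cC$ of the equation in \eqref{eq:limit}.
\end{lemma}

\begin{proof}
On $[0,b]$ we have $\Phi_n(v)=v^2/2+O(\sigma_n)$. By \eqref{eq:mild},
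$u_{n,g}=U_{n,b}(g+F_b(u_{n,g}))+o(1)$ uniformly. Since $F_b$ is continuous
and increasing on $[0,b]$, fact (T3) and Lemma~\ref{lem:kernels}(i) give
\eqref{eq:relaxed}. In the nonexplosive case, Lemma~\ref{lem:uniqueness}
gives $u^*\leq u_*$. The two limits then coincide and solve
\eqref{eq:limit-b}.
\end{proof}

Integration against the baselines now gives convergence of the processes.

\begin{proposition}[Sufficiency]\label{prop:sufficiency}
If $(\mu_n,V_n)$ converges to an admissible pair $(\mu,V)$, then $\cN_n$
converges in law to a random element $\nu$ of $\cM$ satisfying
\eqref{eq:limit}.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:costs} and (T3) give $L_n(g)\to\ip\mu{u_g}$ for $g\in\cC$.
Suppose that $g_k\in\cC$ decreases pointwise to zero. Then $u_{g_k}$
decreases to a solution with source zero, which vanishes by
Lemma~\ref{lem:uniqueness}. Thus $\ip\mu{u_{g_k}}\to0$. Both
$k^{-1}\one_{E_T}$ and $\one_{E_{T,k}}$ are dominated by such sequences.
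Hence $(\cN_n)$ is tight by (T5), and it converges to a limit $\nu$
satisfying \eqref{eq:limit} for $g\in\cC$.

Let $\nu_y$ be the limit obtained with $\mu_n=I_y$. It is a translate of
$\nu_0$ in law. For $g\in\cB$, define $u_g(y):=\cL(\nu_y;g)$. This extends
the previous definition and is nondecreasing in $g$, so $u_g\in\cB$. By
dominated convergence, both identities in \eqref{eq:limit} persist under
bounded pointwise limits of sources carried by a fixed strip. They therefore
extend from $\cC$ to $\cB$.
\end{proof}

By Lemma~\ref{lem:kernels}(ii), every admissible pair now defines a law,
which we denote by $\mathbf P_{\mu,V}$. The construction also shows that
$u_g$ depends only on $t$ if $g$ does, and that $u_g$ vanishes outside $E_T$
if $g$ does.

\subsection{Proof of necessity}

\subsubsection{Identification of the parameters}

The first two moments determine the parameters when they are finite. When
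they are infinite, we first apply an exponential tilt.

\begin{proposition}[Identifiability]\label{prop:identify}
For an admissible pair, $\mathbf P_{\mu,V}$ is not a point mass, and it
determines $(\mu,V)$.
\end{proposition}

\begin{proof}
Let $(\mu,V)$ and $(\tilde\mu,\tilde V)$ be admissible pairs with the same
Laplace exponent $L$. Fix $t_0$ with $\mu(E_{t_0})>0$.

\emph{Step 1: a common tilt.}
If $V(E_0)<1$, then $u_g\leq U_0g$ by \eqref{eq:limit-b}, so
$L(\theta\one_{E_T})=O(\theta)$ for every $T$. Suppose instead that
$V(E_0)=1$. For $g=\theta\one_{E_T}$, we have $\norm{u_g}=\cL(\nu_0;g)\leq2$
when $\theta$ is small. The integrand in \eqref{eq:limit} is then
nonnegative and depends only on $t$, so $u_g\geq g+u_g-u_g^2/2$. Thus
$L(\theta\one_{E_T})\geq\sqrt{2\theta}\,\mu(E_T)$. Consequently $V(E_0)$ and
$\tilde V(E_0)$ are either both less than one or both equal to one.

In the second case $V^0$ has a unit atom at $0$. By \eqref{eq:series}, it has
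a convolution inverse $I-\pi$, where $\pi$ is a signed Radon measure on
$[0,\infty)$. For functions of $t$ alone, the equation in \eqref{eq:limit}
is equivalent to
\begin{equation}\label{eq:temporal}
 u^2/2=g+\pi u .
\end{equation}
Take $g=\frac12\theta^2\one_{E_T}$ and let $\theta\to\infty$. Then
\eqref{eq:temporal} gives successively $\norm u=O(\theta)$,
$u=\theta+O(1)$, and $u(t)=\theta+\pi([0,T-t])+O(1/\theta)$, uniformly on
$[0,T]$. Hence
\[
 L(\tfrac12\theta^2\one_{E_T})
 =\theta\mu^0([0,T])+(\mu^0*\pi)([0,T])+O(1/\theta).
\]
Since $T$ is arbitrary, $L$ determines $\mu^0$ and $\mu^0*\pi$. By (T6), the
two pairs have the same $\pi$.

Now fix $T>2t_0$. In the first case set $b:=0$ and $g_0:=0$. In the second,
choose $b\geq1+2|\pi|([0,T])$ and set
\[
 g_0(t,x):=\bigl(\tfrac12b^2-b\pi([0,T-t])\bigr)\one_{\{t\leq T\}}\geq0 .
\]
By \eqref{eq:temporal} and uniqueness, in either case
$u_{g_0}=b\one_{E_T}$ for both pairs.

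\emph{Step 2: two moments.}
Let $f\in\cB$ vanish outside $E_T$. Subtracting two instances of
\eqref{eq:limit-b} shows that $v:=u_{g_0+\theta f}-u_{g_0}\geq0$ solves
$v=U_b(\theta f-v^2/2)$. Thus $v\leq\theta U_bf$, and two substitutions give
$v=\theta U_bf-\frac12\theta^2U_b((U_bf)^2)+O(\theta^3)$ uniformly as
$\theta\downarrow0$. With $m:=\mu*U_b$,
\begin{equation}\label{eq:expansion}
 L(g_0+\theta f)-L(g_0)
 =\theta\ip mf-\tfrac12\theta^2\ip m{(U_bf)^2}+O(\theta^3).
\end{equation}
For $f=\one_{E_T}$, the quadratic coefficient is nonzero, because $T>t_0$ and
$\ord U_b^0=0$. Hence $L$ is not linear, and the law is not a point mass.

By \eqref{eq:expansion}, the two pairs give the same measure $m$ on $E_T$. By
polarization, they also give the same restriction to $E_T\times E_T$ of the
measure $\Gamma$ defined by
$\ip\Gamma{f_1\otimes f_2}=\ip m{U_bf_1\cdot U_bf_2}$.

\emph{Step 3: deconvolution.}
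Multiply $\Gamma$ by $e^{\ii\xi\cdot x_1+\ii\xi'\cdot x_2}$ and take its
image under $t_1+t_2$. The result is
$\bar m^{\xi+\xi'}*U_b^\xi*U_b^{\xi'}$, where $\bar m^\zeta$ is the image of
$m^\zeta$ under $t\mapsto2t$. Therefore
\[
 \bar m^{\xi+\xi'}*\bigl(U_b^\xi*U_b^{\xi'}
     -\tilde U_b^\xi*\tilde U_b^{\xi'}\bigr)=0\quad\text{on }[0,T].
\]
By continuity, there is $\varepsilon>0$ such that $\mu^\zeta([0,t_0])\neq0$
for $|\zeta|\leq\varepsilon$. For these $\zeta$, fact (T6) and
Lemma~\ref{lem:kernels}(iii) give $\ord\bar m^\zeta\leq2t_0$. With
$T':=T-2t_0$, another use of (T6) gives
\begin{equation}\label{eq:products}
 U_b^\xi*U_b^{\xi'}=\tilde U_b^\xi*\tilde U_b^{\xi'}
 \quad\text{on }[0,T'),\qquad |\xi+\xi'|\leq\varepsilon .
\end{equation}
All identities in the rest of the proof are on the time interval $[0,T')$.

For $\xi=\xi'=0$ we obtain $(U_b^0-\tilde U_b^0)*(U_b^0+\tilde U_b^0)=0$. The
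second factor has order zero, so $U_b^0=\tilde U_b^0$. Suppose that
$U_b^\xi=\tilde U_b^\xi$. By conjugation, the same holds at $-\xi$. Then
\eqref{eq:products} gives $U_b^{-\xi}*(U_b^{\xi'}-\tilde U_b^{\xi'})=0$, and
hence $U_b^{\xi'}=\tilde U_b^{\xi'}$, whenever $|\xi'-\xi|\leq\varepsilon$.
Every frequency is reached in finitely many steps, so $U_b=\tilde U_b$. By
\eqref{eq:inverse},
\[
 V-\tilde V=(I+(b-1)V)*(I+(b-1)\tilde V)*(U_b-\tilde U_b)=0 .
\]
Also $(\mu^\xi-\tilde\mu^\xi)*U_b^\xi=0$ for every $\xi$, so
$\mu=\tilde\mu$. Letting $T\to\infty$ finishes the proof.
\end{proof}

\subsubsection{Compactness of the parameters}

It remains to extract an admissible pair from convergence in law. No bound on
the means or on the branching ratios is available at the outset.

\begin{proposition}[Compactness]\label{prop:compact}
Suppose that $\cN_n\Rightarrow\nu$, that $\mathbb P(\nu\neq0)>0$, and that
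$V_n$ does not tend to zero. Then a subsequence of $(\mu_n,V_n)$ converges to
an admissible pair.
\end{proposition}

\begin{proof}
The sequence $(\cN_n)$ is tight, and there is $T_1$ with
$\liminf_nL_n(\one_{E_{T_1}})>0$.

\emph{Step 1: small sources have small costs.}
Let $\gamma_n(\theta,T):=u_{n,\theta\one_{E_T}}(0)$. This is positive and
nondecreasing in $T$. Translation invariance gives
$u_{n,\theta\one_{E_T}}(t,x)=\gamma_n(\theta,T-t)$ for $t\leq T$. In
particular, $u_{n,\theta\one_{E_{T+T_1}}}\geq\gamma_n(\theta,T)$ on
$E_{T_1}$. Apply Lemma~\ref{lem:comparison}(i) and integrate against $\mu_n$:
\[
 (\gamma_n(\theta,T)\wedge1)\,L_n(\one_{E_{T_1}})
 \leq3L_n(\theta\one_{E_{T+T_1}}).
\]
By (T5), it follows that
\begin{equation}\label{eq:small}
 \lim_{\theta\downarrow0}\limsup_n\norm{u_{n,\theta\one_{E_T}}}=0
 \qquad\text{for every }T .
\end{equation}

\emph{Step 2: two convolutions are relatively compact.}
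Fix $T$, and choose $\theta\in(0,1]$ with
$\norm{u_{n,\theta\one_{E_T}}}\leq1/2$ for large $n$. For a Borel set
$B\subset E_T$, the cost $u:=u_{n,\theta\one_B}$ then satisfies
$\Phi_n(u)\leq u/2$. By \eqref{eq:mild}, $u\geq V_n(\theta\one_B+u/2)$, and
so
\[
 u\geq\theta V_n\one_B+\tfrac\theta2(V_n*V_n)\one_B .
\]
Evaluation at the origin, with $B=E_T$, gives $V_n(E_T)\leq1/(2\theta)$.
Integration against $\mu_n$ gives
\[
 (\mu_n*V_n)(B)+\tfrac12(\mu_n*V_n*V_n)(B)\leq\theta^{-1}L_n(\one_B).
\]
Take $B=E_T$ and $B=E_{T,\ell}$. By (T5) and (T1), both $(\mu_n*V_n)$ and
$(\mu_n*V_n*V_n)$ are relatively compact.

\emph{Step 3: cancellation.}
Pass to a subsequence with $\inf_nV_n(E_{T_0})>0$ for some $T_0$. By Step~2
and \eqref{eq:apriori}, $L_n(\one_{E_{T_1}})\leq C\mu_n(E_{T_1})$. Thus
$\liminf_n\mu_n(E_{T_1})>0$, and so $\liminf_n(\mu_n*V_n)(E_{T_0+T_1})>0$. By
relative compactness, the last strip may be replaced by a compact set.
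Applying (T2) to $V_n*(\mu_n*V_n)$ shows that $(V_n)$ is relatively compact.
Then $V_n$ is also bounded below on a compact set, and (T2) shows that
$(\mu_n)$ is relatively compact. Along a further subsequence,
$\mu_n\to\mu\neq0$ and $V_n\to V\neq0$. By Lemma~\ref{lem:kernels}, $V$ is a
resolvent kernel.

\emph{Step 4: the series test.}
Suppose that $\sum_j\tau_j<\infty$. Choose $j_0$ with $\tau_j<1$ for
$j\geq j_0$. By right continuity, $V(E_{\tau_j})\geq1+e^{-2^j}$ for these
$j$, and $V(E_0)\geq1$. Set
\[
 s_0:=0,\qquad s_k:=s_{k-1}+\tau_{j_0+\lfloor k/2\rfloor},\qquad
 T:=\sup_ks_k<\infty .
\]
Let $g(t,x):=\theta\min\{1,(T+1-t)^+\}$. For small $\theta$, by
\eqref{eq:small}, we may use \eqref{eq:relaxed} with $b=1$. The functions
$u_{n,g}$, and hence $u_*$, depend only on $t$ and are nonincreasing. So is
$\varphi:=g+F_1(u_*)$, and $\varphi\geq u_*/2$. Since $V^0$ has an atom of
mass at least one at $0$,
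\[
 u_*(t)\geq V\varphi(t)\geq\varphi(t)+(V(E_s)-1)\varphi(t+s),\qquad s\geq0 .
\]
Thus $u_*(t)^2\geq2g(t)+(V(E_s)-1)u_*(t+s)$. In particular,
\[
 u_*(s_k)\geq\sqrt{2\theta},\qquad
 u_*(s_{k-1})^2\geq\exp(-2^{j_0+k/2})\,u_*(s_k).
\]
Iteration gives
\[
 \log u_*(0)\geq-2^{j_0}\sum_{i=1}^k2^{-i/2}+2^{-k}\log\sqrt{2\theta}.
\]
Letting $k\to\infty$, we find $u_*(0)\geq\exp(-3\cdot2^{j_0})$ for all small
$\theta$. This contradicts \eqref{eq:small}, so $V$ is nonexplosive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:linear} gives sufficiency in part~1.
Propositions~\ref{prop:sufficiency} and~\ref{prop:identify}, with
Lemmas~\ref{lem:kernels}(ii) and~\ref{lem:uniqueness}, give sufficiency in
part~2, formula \eqref{eq:limit}, and part~3.

Suppose that $\cN_n\to m\neq0$ in probability. If $V_n$ did not tend to zero,
Propositions~\ref{prop:compact} and~\ref{prop:sufficiency} would identify the
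limit law with some $\mathbf P_{\mu,V}$, which is not a point mass. Hence
$V_n\to0$, and Lemma~\ref{lem:linear} gives $m_n\to m$.

Suppose that $\cN_n\Rightarrow\nu$ with $\nu$ nondeterministic. By
Lemma~\ref{lem:linear}, no subsequence of $V_n$ tends to zero. Every
subsequence of $(\mu_n,V_n)$ therefore has a further subsequence converging
to an admissible pair, and $\nu$ has the law of that pair. By
Proposition~\ref{prop:identify} the pair is unique, so the whole sequence
converges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transform}]
For $p\geq p_0$ and $b>0$, we have
$\widehat U_{n,b}=(b+(1-\widehat h_n)/\sigma_n)^{-1}$ and
$\operatorname{Re}(1-\widehat h_n)\geq0$. Sufficiency follows from (T4).
Conversely, let $V_n\to V\neq0$. Since $\widehat V_n(p_0,0)\leq1$, fact (T4)
gives $\widehat V_n\to\widehat V$ for $p>p_0$. It remains to show that
$\widehat V$ has no zero there. By Fatou's lemma,
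$b\widehat U_b(p_0,0)\leq1$, so Lemma~\ref{lem:kernels}(iii) and (T4) give
$b\widehat U_b(p,\xi)\to1$. Since
$\widehat U_b=\widehat V\,(1-(b-1)\widehat U_b)$, no zero is possible.

Finally, $\widehat V(p_0,0)\leq1$ implies that either $V(E_0)<1$, or $V$ is a
probability measure on $E_0$. In both cases \eqref{eq:test} holds.
\end{proof}

\section{Poisson Past Case}\label{sec:past}

\subsection{Assumptions, scaling, and limit theorems}

We now assume that $a_n<\infty$ and replace immigration by a Poisson field of
parents on $(-\infty,0)\times\Rd$ with intensity $q_n\,\dd s\,\lambda_n(\dd y)$,
where $q_n>0$. In this section $N_n$ counts their children born at positive
times, and all descendants of those children. This is the model of
\cite{GWZ26} in macroscopic coordinates. The profiles are Radon measures,
regarded as measures on $E_0$, such that
\begin{equation}\label{eq:profile}
 \lambda_n\to\lambda\ \text{ vaguely},\qquad
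 \sup_n\sup_{x\in\Rd}\lambda_n(\{y:|y-x|\leq1\})<\infty .
\end{equation}
The condition on the kernels is that, for some positive $\delta_n\to0$ and
some $p_0>0$,
\begin{equation}\label{eq:K}
 \begin{gathered}
 \Psi_n(p,\xi):=\frac{1-\widehat h_n(p,\xi)}{\delta_n}
   \longrightarrow\Psi(p,\xi)\qquad(p\geq0,\ \xi\in\Rd),\\
 \Psi(p,\cdot)\text{ is continuous for each }p,\qquad
 \Psi(p_0,0)>\max\{0,\Psi(0,0)\}.
 \end{gathered}
\end{equation}
The constant $\Psi(0,0)=\lim_n(1-a_n)/\delta_n$ may have either sign. Define
\[
 \Lambda_n(\dd t,\dd z):=\delta_n^{-1}h_n((t,\infty)\times\dd z)\,\dd t,\qquad
 R_n:=\delta_n\sum_{k\geq0}h_n^{*k}.
\]
Their transforms are $(\Psi_n(p,\xi)-\Psi_n(0,\xi))/p$ for $p>0$, and
$1/\Psi_n(p,\xi)$ for $p\geq p_0$ and large $n$. Since
$\operatorname{Re}\Psi(p,\xi)\geq\Psi(p_0,0)$ for $p\geq p_0$, fact (T4)
gives nonzero limits $\Lambda$ and $R$, with
\begin{equation}\label{eq:Lambda}
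 \widehat\Lambda(p,\xi)=\frac{\Psi(p,\xi)-\Psi(0,\xi)}p,\qquad
 \widehat R(p,\xi)=\frac1{\Psi(p,\xi)}\qquad(p>p_0).
\end{equation}
The first identity is what makes factorization of the kernel unnecessary. Set
\[
 \mu:=\lambda*\Lambda,\qquad \rho:=\mu*R,\qquad
 M_n:=q_n\delta_n,\qquad r_n:=q_n\delta_n^2 .
\]

The two parameters $r_n$ and $M_n$ separate four regimes. Every sequence of
densities has a subsequence in one of them.

\begin{theorem}[Limits at all densities]\label{thm:past}
Assume \eqref{eq:profile} and \eqref{eq:K}. Then $q_n^{-1}\E[N_n]\to\rho$,
and the following hold. Convergence is vague on $\Eb$ and $g\in C_c^+(\Eb)$,
except in part~4.
\begin{enumerate}
\item If $r_n\to\infty$, then $q_n^{-1}N_n\to\rho$ in probability.
\item For any densities, $r_n^{-1}\cL(\delta_n^2N_n;g)\to\ip\mu{u_g}$, where
$u_g$ is the unique solution in $\cB$ of $u=R(g-u^2/2)$. If
$r_n\to r\in(0,\infty)$, then $\delta_n^2N_n$ converges in law to the random
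measure with exponent $r\ip\mu{u_g}$.
\item If $r_n\to0$ and $M_n\to\infty$, then $M_n^{-2}N_n$ converges in law to
the $1/2$-stable completely random measure with exponent
$\ip\mu{\sqrt{2g}}$. Whenever $r_n\to0$ and $q_n\to\infty$,
\begin{equation}\label{eq:sharp}
 r_n^{-1/2}\cL(q_n^{-1}N_n;g)\longrightarrow\ip\mu{\sqrt{2g}} .
\end{equation}
\item If $M_n\to M\in[0,\infty)$, then $N_n\Rightarrow\sum_iB_iI_{y_i}$
vaguely on $E$. Here $(y_i)$ is a Poisson process on $E$ of intensity $M\mu$,
and the $B_i$ are independent total progenies of Galton--Watson trees with
Poisson offspring of mean one.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} yields a converse. Its hypothesis on $\lambda$ holds,
for example, for every nonzero profile with compact support.

\begin{proposition}[Necessity of the kernel condition]
\label{prop:past-converse}
Let $a_n\leq1$, and let $\lambda_n=\lambda$ be a finite measure whose Fourier
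transform is nonzero on a dense set. Suppose that
$\delta_n^2N_n\Rightarrow\nu$ in $\cM$ for some $q_n>0$ and $\delta_n\to0$,
and that $t\mapsto\nu(E_t)$ does not have independent increments. Then
\eqref{eq:K} holds, and $r_n\to r\in(0,\infty)$.
\end{proposition}

We next consider a fixed reproduction law. Let $(S,Z)$ be a random vector
with $S>0$, $\E[Z]=0$, and $\Sigma:=\E[ZZ^\top]$ finite. Any dependence is
allowed. Suppose that $1-\E[e^{-pS}]$ is regularly varying at $p=0$ with
index $\eta\in[0,1]$. Choose $\delta_\epsilon$ and $a_\epsilon$ so that, as
$\epsilon\downarrow0$,
\[
 \frac{1-\E[e^{-\epsilon^2S}]}{\delta_\epsilon}\to c\in(0,\infty),\qquad
 \frac{1-a_\epsilon}{\delta_\epsilon}\to\kappa\in\R,
\]
with $\kappa>-c$ if $\eta=0$. Let $h_\epsilon$ be $a_\epsilon$ times the law
of $(\epsilon^2S,\sqrt{\delta_\epsilon}Z)$, and keep \eqref{eq:profile}.

\begin{corollary}[A fixed reproduction law]\label{cor:fixed}
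Theorem~\ref{thm:past} applies, with
\[
 \Psi(p,\xi)=\kappa+cp^\eta\one_{\{p>0\}}+\tfrac12\xi^\top\Sigma\xi,\qquad
 \mu=\begin{cases}
 \dfrac{c\,t^{-\eta}}{\Gamma(1-\eta)}\,\dd t\,\lambda(\dd x),&\eta<1,\\[0.8em]
 c\lambda\ \text{ on }E_0,&\eta=1.
 \end{cases}
\]
In particular, suppose that $\eta>0$, $\delta_\epsilon=\epsilon^{2\eta}$, and
$q_\epsilon=\epsilon^{-\eta(\alpha+3)}$. Put
$\cN_\epsilon:=q_\epsilon^{-1}N_\epsilon$ and
$r_\epsilon=\epsilon^{\eta(1-\alpha)}$. The four regimes are those of
Table~\ref{tab:regimes}. For $-1<\alpha<1$, the measure
$r_\epsilon^{-1}\cN_\epsilon$ converges in law to the stable measure, and
\begin{equation}\label{eq:sharp-fixed}
 -\log\E[e^{-\ip{\cN_\epsilon}g}]
 =r_\epsilon^{1/2}\bigl(\ip\mu{\sqrt{2g}}+o(1)\bigr).
\end{equation}
\end{corollary}

Here $\cN_\epsilon$ is the event measure of \cite{GWZ26}. Their finite-mean
case is $\eta=1$ with $c=\E[S]$. Their heavy-tail case is
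$\mathbb P(S>s)\sim c_Hs^{-\eta}$, with $c=c_H\Gamma(1-\eta)$ and $S,Z$
independent. In both cases they take $\kappa\geq0$ and $\alpha>0$.

\begin{remark}[Coupled motion]
Condition \eqref{eq:K} also covers dependence that survives in the limit. Let
$1-\E[e^{-pS}]\sim cp^\eta$ with $0<\eta<1$, and let $Z$ be centered Gaussian
with covariance $S\Sigma$ given $S$. Let $h_\epsilon$ be $a_\epsilon$ times
the law of $(\epsilon^2S,\epsilon Z)$, with
$\delta_\epsilon=\epsilon^{2\eta}$ and $a_\epsilon$ as above. Then
\eqref{eq:K} holds with $\Psi=\kappa+c(p+\xi^\top\Sigma\xi/2)^\eta$. Apart
from $\kappa$, this is the symbol of a fractional power of the heat operator.
\end{remark}

\subsection{Proof of the limits for the Poisson past}

Fix a normalization $\sigma_n$ and $g\in\cB$. A parent at $(-s,y)$
contributes the Laplace factor $e^{-\sigma_nJ_n(s,y)}$, where
\[
 J_n(s,y):=\int_{\{t>s\}}u_{n,g}(t-s,y+z)h_n(\dd t,\dd z)
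 \leq a_n\norm{u_{n,g}} .
\]
The exponential formula for the parents gives
\begin{equation}\label{eq:past-exact}
 \cL(\sigma_n^2N_n;g)
 =q_n\int_0^\infty\!\!\int_{\Rd}
   \bigl(1-e^{-\sigma_nJ_n(s,y)}\bigr)\lambda_n(\dd y)\,\dd s .
\end{equation}
Replacing $1-e^{-z}$ by $z$ gives
\[
 L_n(g)=\sigma_nM_n\ip{\lambda_n*\Lambda_n}{u_{n,g}},
\]
which is the exponent \eqref{eq:mild} for the baseline
$\beta_n=M_n\lambda_n*\Lambda_n$. Since $z(1-z)\leq1-e^{-z}\leq z$,
\begin{equation}\label{eq:past-linear}
 (1-a_n\sigma_n\norm{u_{n,g}})L_n(g)\leq\cL(\sigma_n^2N_n;g)\leq L_n(g).
\end{equation}

Let $f\in C_c^+(\Eb)$. By \eqref{eq:profile}, the functions $\lambda_nf$ are
uniformly bounded and equicontinuous, vanish outside a common strip, and
converge pointwise to $\lambda f$. Hence (T3) gives
\begin{equation}\label{eq:vague}
 K_n\to K\text{ in }\cM\quad\Longrightarrow\quad
 \lambda_n*K_n\to\lambda*K\text{ vaguely}.
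\end{equation}

The following lemma removes the contribution of distant parents. Its majorant
does not depend on $\sigma_n$, which is why the sparse rate does not depend
on the dimension.

\begin{lemma}[Spatial localization]\label{lem:localization}
Assume \eqref{eq:profile} and \eqref{eq:K}. Let $g\in C_c^+(\Eb)$ and
$\sigma_n>0$. If the costs $u_{n,g}$ are uniformly bounded and converge
locally uniformly to a continuous function $u$, then
$\ip{\lambda_n*\Lambda_n}{u_{n,g}}\to\ip\mu u<\infty$.
\end{lemma}

\begin{proof}
Since $R\neq0$, there is $f\in C_c^+(\Eb)$ with
$Rf\geq1+\sup_n\norm{u_{n,g}}$ on $\supp g$. By (T3), $R_nf\to Rf$ locally
uniformly. Also $R_nf=\delta_nf+h_nR_nf\geq h_nR_nf$. Thus
Lemma~\ref{lem:comparison}(ii) gives $u_{n,g}\leq R_nf$ for large $n$, and
$u\leq Rf$. By \eqref{eq:vague},
\[
 \ip{\lambda_n*\Lambda_n}{R_nf}=\ip{\lambda_n*\Lambda_n*R_n}f
 \longrightarrow\ip\mu{Rf}<\infty .
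\]
Let $\chi\in C_c^+(\Eb)$ with $\chi\leq1$. The integrals of $\chi u_{n,g}$
and $\chi R_nf$ against $\lambda_n*\Lambda_n$ converge to $\ip\mu{\chi u}$
and $\ip\mu{\chi Rf}$. Consequently
\[
 \limsup_n\ip{\lambda_n*\Lambda_n}{(1-\chi)u_{n,g}}\leq\ip\mu{(1-\chi)Rf},
\]
and the right side tends to zero as $\chi\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:past}]
Summing over generations gives $q_n^{-1}\E[N_n]=\lambda_n*\Lambda_n*R_n$,
which tends to $\rho$ by \eqref{eq:vague}. Note that $a_n\to1$, and that
$\widehat h_n(p_0,0)\leq1$ for large $n$. In each part we compute the
limiting exponent and apply (T5).

\emph{Part 1.}
Take $\sigma_n=q_n^{-1/2}$, so that $U_{n,0}=r_n^{-1/2}R_n$. By
\eqref{eq:linear}, $\norm{u_{n,g}}\to0$, and for large $n$,
\[
 0\leq\ip{\lambda_n*\Lambda_n*R_n}g-L_n(g)
 \leq r_n^{-1}\norm{R_ng}\ip{\lambda_n*\Lambda_n*R_n*R_n}g .
\]
The right side tends to zero by \eqref{eq:vague}. By \eqref{eq:past-linear},
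the limiting exponent is $\ip\rho g$.

\emph{Part 2.}
Take $\sigma_n=\delta_n$. Proposition~\ref{prop:transform} gives $V_n\to V$
with $\widehat V=1/(1+\Psi)$. Thus $V(E_0)<1$, and $U_0=R$ by
\eqref{eq:Lambda}. Since $\sigma_nM_n=r_n$, the first assertion follows from
Lemmas~\ref{lem:costs} and~\ref{lem:localization}, \eqref{eq:limit-b}, and
\eqref{eq:past-linear}. The bound $\ip\mu{u_{\theta g}}\leq\theta\ip\rho g$
permits the use of (T5).

\emph{Part 3.}
Suppose that $\sigma_n\to0$ and $\delta_n/\sigma_n\to0$. Then
$(1-\widehat h_n)/\sigma_n\to0$, so $V_n\to I$ by
Proposition~\ref{prop:transform}. By Lemma~\ref{lem:costs},
$u_{n,g}\to\sqrt{2g}$ boundedly and locally uniformly.
Lemma~\ref{lem:localization} and \eqref{eq:past-linear} give
\[
 (\sigma_nM_n)^{-1}\cL(\sigma_n^2N_n;g)\longrightarrow\ip\mu{\sqrt{2g}} .
\]
The choice $\sigma_n=M_n^{-1}$ has $\delta_n/\sigma_n=r_n$ and gives the
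stable limit. The choice $\sigma_n=q_n^{-1/2}$ has
$\delta_n/\sigma_n=\sigma_nM_n=r_n^{1/2}$ and gives \eqref{eq:sharp}.

\emph{Part 4.}
Take $\sigma_n=1$ and $g\in C_c^+(E)$. By (T4), $h_n\to I$. Applying (T3) to
$u_{n,g}=1-\exp(-g-h_nu_{n,g})$ gives
\[
 \Phi(u^*)\leq g\leq\Phi(u_*),\qquad \Phi(v):=-\log(1-v)-v .
\]
Since $\Phi$ is strictly increasing, $u_{n,g}\to v:=\Phi^{-1}(g)$ locally
uniformly. The branching equation for $B_1$ identifies $v(y)$ as
$1-\E[e^{-g(y)B_1}]$. Lemma~\ref{lem:localization} and
\eqref{eq:past-linear} give $\limsup_n\cL(N_n;g)\leq M\ip\mu v$.

For the lower bound, choose $\chi\in C_c^+(E)$ with $\chi\leq1$ and $\chi=1$
on $\supp g$. It vanishes on $E_{t_0}$ for some $t_0>0$. Replacing $u_{n,g}$
by $\chi u_{n,g}$ in $J_n$ decreases \eqref{eq:past-exact}. The new $J_n$ is
at most $h_n(\{t>t_0\})$, which tends to zero because $h_n\to I$ and
$a_n\to1$. Hence
\[
 \cL(N_n;g)\geq(1-o(1))M_n\ip{\lambda_n*\Lambda_n}{\chi u_{n,g}}
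 \longrightarrow M\ip\mu v .
\]
This is the exponent of the stated compound Poisson measure.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:past-converse}]
Take $\sigma_n=\delta_n$. Since $V_n(\Eb)\leq1$, estimates
\eqref{eq:apriori} and \eqref{eq:past-linear} give $L_n(g)\to\cL(\nu;g)$ for
$g\in\cC$. The measure $\nu$ is not deterministic. By (T5) and
Theorem~\ref{thm:main}, $V_n\to V\neq0$ and
$\mu_n=r_n\lambda*\Lambda_n\to\mu_\infty\neq0$. By
Proposition~\ref{prop:transform}, $\Psi_n\to\Psi=1/\widehat V-1$ for $p>0$.

Suppose that $V$ were carried by $E_0$. For a source depending only on $t$,
the value $u_g(t)$ would be the nonnegative root of
$u=V(E_0)(g(t)+u-u^2/2)$, and so a function of $g(t)$ alone. Then $\nu(E_t)$
would have independent increments. Hence $V$ charges positive times, and
$\Psi(p,0)$ is strictly increasing in $p$.

The time marginal of $\mu_n$ has a nonincreasing density, so
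$\widehat\mu_n(p,0)\leq\mu_n(E_1)/(1-e^{-p})$. By (T4), for $p>0$,
\[
 r_n\lambda(\Rd)\bigl(\Psi_n(p,0)-\Psi_n(0,0)\bigr)
 =p\,\widehat\mu_n(p,0)\longrightarrow p\,\widehat\mu_\infty(p,0)>0 .
\]
Subtracting the cases $p=1$ and $p=2$ shows that $r_n$ has a finite limit
$r$. Since $\Psi_n(0,0)\geq0$, this limit is positive.

By (T2), the sequence $(\Lambda_n)$ is relatively compact, and
$\widehat\Lambda_n(p,0)\leq\Psi_n(p,0)/p$ is bounded. Each limit point
satisfies $r\widehat\lambda\widehat\Lambda=\widehat\mu_\infty$. This
determines $\widehat\Lambda$ on a dense set, and hence everywhere. So
$\Lambda_n$ converges, and
$\Psi_n(0,\xi)=\Psi_n(1,\xi)-\widehat\Lambda_n(1,\xi)$ has a continuous
limit. Finally, $\Psi(2,0)>\Psi(1,0)\geq\Psi(0,0)\geq0$, which proves
\eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Put $D:=1-e^{-p\epsilon^2S}$ and
$Y:=1-e^{\ii\sqrt{\delta_\epsilon}\xi\cdot Z}$. Then
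\[
 1-\widehat h_\epsilon(p,\xi)=1-a_\epsilon+a_\epsilon\E[D+Y-DY].
\]
Regular variation gives $\E[D]/\delta_\epsilon\to cp^\eta\one_{\{p>0\}}$, and
centering gives $\E[Y]/\delta_\epsilon\to\xi^\top\Sigma\xi/2$. As observed in
\cite[Lemma~3.17]{GWZ26}, the mixed term is negligible:
\[
 |\E[DY]|\leq|\xi|\sqrt{\delta_\epsilon}\,
 \E[D]^{1/2}\,\E[D|Z|^2]^{1/2}=o(\delta_\epsilon),
\]
because the last factor tends to zero by dominated convergence. This proves
\eqref{eq:K}. By \eqref{eq:Lambda}, $\widehat\Lambda=cp^{\eta-1}$, which
gives the formula for $\mu$. For the power scaling,
$M_\epsilon=\epsilon^{-\eta(1+\alpha)}$ and
$M_\epsilon^{-2}N_\epsilon=r_\epsilon^{-1}\cN_\epsilon$. The remaining
assertions follow from Theorem~\ref{thm:past}.
\end{proof}

\begin{remark}[Optimality at positive times]
Let $g\in C_c^+(E)$ be nonzero and let $\lambda_\epsilon=\lambda$ be Lebesgue
measure. For $\eta<1$, the coefficient in \eqref{eq:sharp-fixed} is positive.
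For $\eta=1$ it vanishes, but the exponent $1/2$ still cannot be increased
over the class of finite-mean kernels. Indeed, let
$\mathbb P(S>s)\sim1/(s\log^2s)$. The measure $\lambda*\Lambda_\epsilon$ has
density $a_\epsilon\epsilon^{-2}\mathbb P(S>t/\epsilon^2)$, which is of order
$1/\log^2\epsilon$ on $\supp g$. Since $u_{\epsilon,g}\to\sqrt{2g}$ uniformly
there, \eqref{eq:past-linear} gives
$\cL(\cN_\epsilon;g)\geq c'r_\epsilon^{1/2}/\log^2\epsilon$ for some $c'>0$
and all small $\epsilon$.
\end{remark}

\section{Conclusion}

We characterized the convergence of arbitrary linear Hawkes processes with
vanishing event mass to a nonzero limit. The random limits correspond one to
one to admissible pairs, and convergence of the processes is equivalent to
convergence of these parameters. The characterization requires that no mass
escape to spatial infinity, and Remark~\ref{rem:vague} shows that its vague
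analogue fails.

For a Poisson past, one condition on the kernel gives deterministic,
nonlinear renewal, stable, and compound Poisson limits as the density
decreases. With delays of index $\eta<1$, the stable limit is spread over
positive times. With finite-mean delays it is carried by the initial time,
and we do not identify the smaller-order activity that remains afterwards.

\end{document}
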